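\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,cite,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Tur\'an, permutation and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
For a graph $G$ on $[n]=\{1,\ldots,n\}$, write $e(G)$ for its number of edges, $\overline G$ for its complement, and $G[S]$ for the subgraph induced on $S$. In complementary form, the first result of extremal graph theory reads as follows \cite{Mantel,Turan}.

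\begin{theorem}[Mantel, Tur\'an]\label{thm:Mantel}
If a graph $G$ on $[n]$ has no independent set of size $3$, then $e(G)\ge\lfloor (n-1)^2/4\rfloor$.
\end{theorem}

This bound is the number of edges of the threshold graph
\[B(n)=\{ab:\ 1\le a<b\le n,\ a+b\le n\}.\]
Kalai and Nevo \cite{KN} extended Theorem~\ref{thm:Mantel} in two directions, both related to $B(n)$. One replaces the hypothesis by
\begin{equation}\label{eq:tau}
e(G[S])+e(G[\tau(S)])\ge 2\qquad\text{for all } S\subseteq[n] \text{ with } |S|=3,
\end{equation}
where $\tau$ is an involution. The other replaces the count of edges by a rank condition. Take an $n\times n$ matrix $X$ of indeterminates over $\mathbb Q$, and let $C_2(X)$ be the matrix of its $2\times2$ minors, with rows and columns indexed by pairs. A graph $G$ \emph{dominates} a graph $D$ if the rows of $C_2(X)$ indexed by the edges of $D$ stay linearly independent when restricted to the columns indexed by the edges of $G$. In that case $e(G)\ge e(D)$.

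\begin{theorem}[Kalai, Nevo {\cite[Theorems 1.2 and 1.3]{KN}}]\label{thm:KN}
Let $G$ be a graph on $[n]$.

(i) If \eqref{eq:tau} holds for an involution $\tau$, then $e(G)\ge e(B(n))$.

(ii) If \eqref{eq:tau} holds for $\tau=\mathrm{id}$, then $G$ dominates $B(n)$.
\end{theorem}

They asked \cite[Problem 1.4]{KN} whether the hypothesis of (i) gives the conclusion of (ii); we are not aware of later progress on this question. We show that it does, and that $\tau$ need not be an involution. Call $G$ \emph{admissible} if \eqref{eq:tau} holds for some permutation $\tau$ of its vertices.

\begin{theorem}[Tur\'an with permutation]\label{thm:main}
Every admissible graph $G$ on $[n]$ dominates $B(n)$. More generally, $G$ dominates every graph on $[n-1]$ whose complement in $[n-1]$ is admissible, and in particular every triangle-free graph on $[n-1]$.
\end{theorem}

The graph $B(n)$ is admissible, via $\tau(i)=n+1-i$. Indeed, if $a+b\neq n+1$ then one of $ab$ and $\tau(ab)$ is an edge, and a triple contains at least two such pairs. So no edge can be added to $B(n)$ in the theorem. The complement of $B(n)$ in $[n-1]$ is isomorphic to $B(n-1)$, via $i\mapsto n-i$, so the second assertion does contain the first.

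Allowing all permutations enlarges the class of graphs, and even the class of extremal graphs; see Example~\ref{ex:noinv}. For instance, every self-complementary graph is admissible, and this determines its exterior shifting, for suitable term orders, on all but $\lfloor n/2\rfloor$ pairs; see Corollary~\ref{cor:shift}.

The edge bound for admissible graphs is by itself an easy case of the Tur\'an problem for multigraphs, studied by Bondy and Tuza \cite{BT} and by F\"uredi and K\"undgen \cite{FK}. The new content of Theorem~\ref{thm:main} is domination, which has no such multigraph version; see Example~\ref{ex:two}.

\subsection{A criterion for domination}
Theorem~\ref{thm:KN}(ii) is proved in \cite{KN} by comparing algebraic and combinatorial shifting, using results of Murai and of Murai and Hibi. We proceed differently, and characterize all the graphs that dominate $B(n)$. For $1\le k\le n/2$, let $d_k(G)$ be the dimension of the variety of complex skew-symmetric $n\times n$ matrices $A$ of rank at most $2k$ such that $A_{ij}=0$ for every edge $ij$ of $G$.

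\begin{theorem}[Domination via rank]\label{thm:criterion}
A graph $G$ on $[n]$ dominates $B(n)$ if and only if
\begin{equation}\label{eq:dk}
d_k(G)\le k(n-k)\qquad\text{for all }1\le k\le n/2.
\end{equation}
\end{theorem}

For $k=\lfloor n/2\rfloor$ the rank restriction is void, and the inequality says $e(\overline G)\le\lfloor n^2/4\rfloor$. Thus Mantel's bound is the last in a list of inequalities which together amount to domination. To prove these inequalities for admissible graphs we use the following geometric result. Let $P_k$ be the \emph{Pfaffian variety} of all complex skew-symmetric $n\times n$ matrices of rank at most $2k$. The group $\GL_n=\GL_n(\C)$ acts on it by $g\cdot A=gAg^T$. By a \emph{cone} we mean a nonempty Zariski closed set that is closed under multiplication by scalars.

\begin{theorem}[Self-intersection]\label{thm:self}
For every cone $Y\subseteq P_k$ and every $g\in\GL_n$,
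\[\dim(Y\cap g\cdot Y)\ge 2\dim Y-\dim P_k.\]
\end{theorem}

In a smooth ambient variety this would be the usual lower bound on the dimension of an intersection. However, $P_k$ is singular in general, and the bound can fail for two cones that are not translates of each other; see Remark~\ref{rem:fail}.

Outline: Section~\ref{s:background} translates domination into the language of matrices. Theorem~\ref{thm:self} is proved in Section~\ref{s:self}, and Theorems~\ref{thm:main} and~\ref{thm:criterion} in Section~\ref{s:main}. Section~\ref{s:other} considers three copies of a graph, and larger independent sets.

\section{Dominance and skew-symmetric matrices}\label{s:background}

\subsection{Dominance}
Let $\Lambda_n$ be the space of complex skew-symmetric $n\times n$ matrices. For $x,y\in\C^n$ put $x\wedge y=xy^T-yx^T$, so that $g\cdot(x\wedge y)=gx\wedge gy$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$. As in the work of Tutte and Lov\'asz on matchings, we attach to a graph $H$ on $[n]$ the subspace
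\[U_H=\operatorname{span}\{e_i\wedge e_j:\ ij\in H\}\subseteq\Lambda_n.\]
Then $U_{\overline G}$ consists of the matrices that vanish on the edges of $G$, and $d_k(G)=\dim(U_{\overline G}\cap P_k)$.

\begin{lemma}\label{lem:dictionary}
$G$ dominates $D$ if and only if $U_{\overline G}\cap g\cdot U_D=0$ for some $g\in\GL_n$.
\end{lemma}
\begin{proof}
A nonzero polynomial in the entries of $X$ is nonzero at some invertible complex matrix. Hence $G$ dominates $D$ if and only if the relevant rows are independent after some substitution $X=g^T$ with $g\in\GL_n$. Row $ab$ of $C_2(g^T)$ lists the entries of $g\cdot(e_a\wedge e_b)$ above the diagonal. So independence means that no nonzero element of $g\cdot U_D$ vanishes on all the edges of $G$.
\end{proof}

\subsection{Connection with Pfaffian varieties}
For $1\le k\le n/2$, the matrices in $\Lambda_n$ of rank exactly $2k$ form one $\GL_n$-orbit $O_k$, whose closure is $P_k$. Such a matrix is given by a $2k$-dimensional subspace of $\C^n$ and a nondegenerate element of its exterior square. Therefore
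\begin{equation}\label{eq:dimP}
\dim P_k=\dim O_k=2k(n-2k)+\binom{2k}{2}=k(2n-2k-1).
\end{equation}

The next lemma is Kleiman's dimension count for a general translate \cite{Kleiman}, applied to one orbit at a time.

\begin{lemma}\label{lem:Kleiman}
Let $U,U'\subseteq\Lambda_n$ be linear subspaces. Suppose that
\[\dim(U\cap P_k)+\dim(U'\cap P_k)\le\dim P_k\]
for every $k\geq 1$ such that $U'$ meets $O_k$. Then $U\cap g\cdot U'=0$ for some $g\in\GL_n$.
\end{lemma}
\begin{proof}
Let $\Sigma_k=\{(g,A)\in\GL_n\times(U'\cap O_k):\ g\cdot A\in U\}$, and suppose it is nonempty. Each fiber of the map
\[\Sigma_k\to(U'\cap O_k)\times(U\cap O_k),\qquad (g,A)\mapsto(A,g\cdot A),\]
is a coset of the stabilizer of a point of $O_k$, so it has dimension $n^2-\dim P_k$. By the hypothesis, $\dim\Sigma_k\le n^2$. Every nonempty fiber of the projection $\Sigma_k\to\GL_n$ has positive dimension, since $A$ can be rescaled. So the image of this projection has dimension less than $n^2$. Choose $g$ outside these finitely many images.
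\end{proof}

For the converse direction we use a standard degeneration from the theory of initial ideals.

\begin{lemma}\label{lem:degenerate}
If $G$ dominates $B(n)$, then $d_k(G)\le d_k(B(n))$ for all $k$.
\end{lemma}
\begin{proof}
Write $B=B(n)$. By Lemma~\ref{lem:dictionary}, some translate of $U_{\overline G}$ meets $U_B$ only in $0$. Enlarge this translate to a linear complement $U$ of $U_B$ in $\Lambda_n$. Then $d_k(G)\le\dim(U\cap P_k)$, and $U$ is the graph of a linear map $\phi:U_{\overline B}\to U_B$.

For $t\ne0$ let $\lambda_t=\diag(t^{-1},\ldots,t^{-n})$. The space $\lambda_t\cdot U$ is the graph of the map $\phi_t$ obtained from $\phi$ by multiplying its $(ab,cd)$ entry by $t^{(c+d)-(a+b)}$, where $ab\in B$ and $cd\in\overline B$. All these exponents are positive, so $\phi_t$ is polynomial in $t$ and $\phi_0=0$. Consider the family of cones
\[Y_t=\{A\in U_{\overline B}:\ A+\phi_t(A)\in P_k\},\qquad t\in\C.\]
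For $t\neq0$ the cone $Y_t$ is isomorphic to $U\cap P_k$, while $Y_0=U_{\overline B}\cap P_k$. Fiber dimension is upper semicontinuous in the projectivized family, so $\dim(U\cap P_k)\le\dim Y_0=d_k(B)$.
\end{proof}

\section{A cone and its translates}\label{s:self}
Bounding the dimension of an intersection by the Hilbert series of $\Tor$ modules goes back to Peskine and Szpiro \cite{PS}; see also \cite{AB}. That method needs a finite free resolution, which a module over the coordinate ring of $P_k$ need not have. We therefore resolve over a polynomial ring on which the symplectic group acts, and return to $P_k$ by integrating characters, as in the Molien--Weyl formula. For a cone and its translate, the integrand turns out to be a square divided by a positive function.

\subsection{Symplectic invariants}
Let $J=\left(\begin{smallmatrix}0&I_k\\-I_k&0\end{smallmatrix}\right)$, let $\Gamma=\{u\in\GL_{2k}:\ uJu^T=J\}$ be the symplectic group, and let $K$ be the compact group of unitary matrices in $\Gamma$, with Haar probability measure $du$. Let $W$ be the space of complex $n\times2k$ matrices. The group $\Gamma$ acts on the polynomial ring $R=\C[W]$ by $(uf)(w)=f(wu)$. The map
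\[\pi:W\to P_k,\qquad\pi(w)=wJw^T,\]
is onto, and $\pi(gwu)=g\cdot\pi(w)$ for $g\in\GL_n$ and $u\in\Gamma$.

An \emph{equivariant module} will mean a finitely generated graded $R$-module $N=\bigoplus_{d\geq 0}N_d$ in which every $N_d$ is a rational representation of $\Gamma$, and $u(fx)=(uf)(ux)$ for $f\in R$ and $x\in N$. We need four classical facts. For the first two see \cite{GW}, and for the last see \cite[Section 4.4]{BH}.

\begin{enumerate}
\item[(F1)] Rational representations of $\Gamma$ are completely reducible. For a finite-dimensional one $E$ we have $\dim E^\Gamma=\int_K\tr(u|E)\,du$. Every $u\in K$ is conjugate in $K$ to a matrix $\diag(z_1,\ldots,z_k,\bar z_1,\ldots,\bar z_k)$ with $|z_j|=1$.
\item[(F2)] (First fundamental theorem.) The algebra $R^\Gamma$ is generated by the entries of $\pi$. Thus $\pi$ identifies $R^\Gamma$ with the coordinate ring of $P_k$, with all degrees doubled.
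\item[(F3)] If $I$ is an ideal of $R^\Gamma$, then $(R/IR)^\Gamma=R^\Gamma/I$. If $N$ is an equivariant module, then $N^\Gamma$ is finitely generated over $R^\Gamma$. (Both follow by applying the Reynolds operator; for the second, note that finitely many invariants generate the submodule $RN^\Gamma$.)
\item[(F4)] (Hilbert--Serre.) Let $N\neq0$ be a finitely generated graded $R^\Gamma$-module of Krull dimension $\delta$. Its Hilbert series $h(N;q)=\sum_d(\dim_{\C} N_d)q^d$ converges for $0<q<1$, and $(1-q)^\delta h(N;q)$ has a finite positive limit as $q\to1^-$.
\end{enumerate}

For a graded representation $N$ which is finite-dimensional or is an equivariant module, and for fixed $0<q<1$, put
\[\chi_N(u)=\sum_d\tr(u|N_d)\,q^d,\qquad u\in K.\]
Since $|\tr(u|N_d)|\le\dim N_d$, which grows at most polynomially, the series converges absolutely and uniformly on $K$.

\begin{lemma}\label{lem:chi}
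The function $\chi_N$ is real, the function $\chi_R$ is positive, and
\begin{equation}\label{eq:Molien}
\int_K\chi_N\,du=h(N^\Gamma;q).
\end{equation}
\end{lemma}
\begin{proof}
Conjugation by $J\in K$ inverts the diagonal matrices in (F1), so every $u\in K$ is conjugate to $u^{-1}$. As $K$ is compact, $\tr(u^{-1}|N_d)=\overline{\tr(u|N_d)}$. Hence these traces are real. The linear forms on $W$ make up $n$ copies of the standard representation, so
\[\chi_R(u)=\det(1-qu)^{-n}=\prod_{j=1}^k|1-qz_j|^{-2n}>0.\]
Finally, \eqref{eq:Molien} follows from (F1) by integrating term by term.
\end{proof}

\begin{lemma}\label{lem:Tor}
Let $L,L'$ be equivariant modules. Then $T_i=\Tor_i^R(L,L')$ are equivariant modules, only finitely many of them are nonzero, and
\[\sum_i(-1)^i\chi_{T_i}=\frac{\chi_L\,\chi_{L'}}{\chi_R}.\]
\end{lemma}
\begin{proof}
Let $R_+$ be the ideal generated by the variables. By complete reducibility, $R_+L$ has a graded $\Gamma$-stable complement $E_0$ in $L$. The map $R\otimes_\C E_0\to L$ is an equivariant minimal free cover. Repeating this with its kernel, and so on, produces the minimal graded free resolution of $L$ in the form $R\otimes_\C E_\bullet$, with finite-dimensional graded representations $E_i$ and equivariant differentials. By Hilbert's syzygy theorem it is finite. Taking traces in each degree gives
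\[\chi_L=\chi_R\sum_i(-1)^i\chi_{E_i}.\]
The $T_i$ are the homology modules of the complex $L'\otimes_\C E_\bullet$ of equivariant modules. Taking traces again gives $\sum_i(-1)^i\chi_{T_i}=\chi_{L'}\sum_i(-1)^i\chi_{E_i}$, and the formula follows.
\end{proof}

\subsection{The dimension inequality}
\begin{proof}[Proof of Theorem~\ref{thm:self}]
Using (F2), let $I,I'\subseteq R^\Gamma$ be the homogeneous ideals of $Y$ and $g\cdot Y$. Consider the equivariant modules $L=R/IR$ and $L'=R/I'R$, and put $T_i=\Tor_i^R(L,L')$.

The substitution $f(w)\mapsto f(g^{-1}w)$ is a graded automorphism of $R$ which commutes with $\Gamma$ and carries $I$ onto $I'$. So $L$ and $L'$ are isomorphic as graded representations, and $\chi_L=\chi_{L'}$. By Lemma~\ref{lem:Tor} and \eqref{eq:Molien},
\[\sum_i(-1)^ih(T_i^\Gamma;q)=\int_K\frac{\chi_L^2}{\chi_R}\,du.\]
Since $\chi_L$ is real and $\chi_R$ is positive, the Cauchy--Schwarz inequality gives
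\[\Big(\int_K\chi_L\,du\Big)^2\le\int_K\frac{\chi_L^2}{\chi_R}\,du\cdot\int_K\chi_R\,du.\]
With \eqref{eq:Molien} and (F3) we obtain, for all $0<q<1$,
\begin{equation}\label{eq:CS}
\sum_i(-1)^ih(T_i^\Gamma;q)\ \ge\ \frac{h(R^\Gamma/I;q)^2}{h(R^\Gamma;q)}.
\end{equation}

Now let $q\to1^-$. By (F4), the right side of \eqref{eq:CS} is asymptotic to a positive constant times $(1-q)^{-(2\dim Y-\dim P_k)}$. Both $I$ and $I'$ annihilate $T_i$, so by (F3) each $T_i^\Gamma$ is a finitely generated module over $R^\Gamma/(I+I')$. This ring has Krull dimension $\delta=\dim(Y\cap g\cdot Y)$; note that the intersection contains $0$. By (F4) again, the left side of \eqref{eq:CS} is $O((1-q)^{-\delta})$. Hence $\delta\ge2\dim Y-\dim P_k$.
\end{proof}

\begin{remark}\label{rem:fail}
For $n=4$ and $k=1$, the spaces $U_{\{12,13,14\}}$ and $U_{\{23,24,34\}}$ are $3$-dimensional cones in the $5$-dimensional variety $P_1$, and they meet only in $0$. So the theorem does not extend to arbitrary pairs of cones of equal dimension.
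\end{remark}

\section{Tur\'an with permutation}\label{s:main}
Condition \eqref{eq:tau} enters through the following lemma. Its proof pairs off vertices, as do the classical inductive proof of Theorem~\ref{thm:Mantel} and the proofs in \cite{KN}.

\begin{lemma}\label{lem:matching}
Let $H_1,H_2$ be graphs on $[n]$ with $e(H_1[S])+e(H_2[S])\le4$ for every $3$-set $S$. Then there are a matching $M$ and an element $g\in\GL_n$ such that
\[U_{H_1}\cap g\cdot U_{H_2}\subseteq U_M.\]
\end{lemma}
\begin{proof}
For a pair $ij$, let $m(ij)\in\{0,1,2\}$ count the graphs among $H_1,H_2$ that contain it. Let $M$ be a maximal matching of pairs with $m=2$. Partition $[n]$ into \emph{parts}, namely the edges of $M$ and the remaining single vertices.

We look for $g$ in the group $\mathcal G$ of invertible block diagonal matrices, with one block $g_\alpha$ for each part $\alpha$. For distinct parts $\alpha,\beta$ and $s=1,2$, let $U_s^{\alpha\beta}$ be the space of $\alpha\times\beta$ matrices supported on the edges of $H_s$. If $A\in U_{H_1}\cap g\cdot U_{H_2}$, then the $\alpha\times\beta$ block of $A$ lies in
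\begin{equation}\label{eq:block}
U_1^{\alpha\beta}\cap g_\alpha U_2^{\alpha\beta}g_\beta^T.
\end{equation}
So it suffices to make all the spaces \eqref{eq:block} zero. The vanishing of each is a Zariski open condition on $g$, and $\mathcal G$ is irreducible. Hence we may treat one pair $\alpha,\beta$ at a time, and by transposition we may assume $|\alpha|\geq|\beta|$.

If $m\le1$ on all pairs between $\alpha$ and $\beta$, then the two spaces have disjoint supports, and the identity matrix works. Otherwise $m(ux)=2$ for some $u\in\alpha$ and $x\in\beta$. By the maximality of $M$ the parts are not both singletons, so $\alpha=\{u,v\}$ with $m(uv)=2$. The triple $uvx$ forces $m(vx)=0$. If $\beta=\{x,y\}$, the triple $uxy$ also forces $m(uy)=0$. Thus both spaces are supported on $\{ux\}$ when $\beta=\{x\}$, and on $\{ux,vy\}$ when $\beta=\{x,y\}$. Let $g$ be the transposition of $u$ and $v$. It moves the support of the second space into $\{vx\}$ or $\{vx,uy\}$, respectively, so \eqref{eq:block} is zero.
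\end{proof}

\begin{proposition}\label{prop:admissible}
Every admissible graph $G$ on $[n]$ satisfies \eqref{eq:dk}.
\end{proposition}
\begin{proof}
By \eqref{eq:tau}, Lemma~\ref{lem:matching} applies to $H_1=\overline G$ and $H_2=\tau^{-1}(\overline G)$. The space $U_{H_2}$ is the translate of $U_{\overline G}$ by a permutation matrix. Hence $U_{\overline G}\cap g\cdot U_{\overline G}\subseteq U_M$ for some $g\in\GL_n$ and some matching $M$. The cone $Y=U_{\overline G}\cap P_k$ then satisfies
\[Y\cap g\cdot Y\subseteq U_M\cap P_k.\]
A matrix in $U_M$ that is nonzero on exactly $j$ edges has rank $2j$. So $U_M\cap P_k$ is a finite union of subspaces of dimension at most $k$. By Theorem~\ref{thm:self} and \eqref{eq:dimP},
\[2d_k(G)=2\dim Y\le k+k(2n-2k-1)=2k(n-k).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}]
Let $G$ be a graph on $[n]$ satisfying \eqref{eq:dk}, and let $D$ be a graph on $[n-1]$ whose complement in $[n-1]$ is admissible. View $D$ as a graph on $[n]$. The matrices in $U_D$ have zero last row and column, so $U_D$ can meet $O_k$ only if $2k\le n-1$. For such $k$, Proposition~\ref{prop:admissible}, applied on $n-1$ vertices, gives $\dim(U_D\cap P_k)\le k(n-1-k)$. Therefore
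\[\dim(U_{\overline G}\cap P_k)+\dim(U_D\cap P_k)\le k(n-k)+k(n-1-k)=\dim P_k.\]
By Lemmas~\ref{lem:Kleiman} and~\ref{lem:dictionary}, $G$ dominates $D$.

Admissible graphs satisfy \eqref{eq:dk}, so this proves Theorem~\ref{thm:main}. Taking $D=B(n)$ proves the ``if'' part of Theorem~\ref{thm:criterion}. Conversely, if $G$ dominates $B(n)$, then $d_k(G)\le d_k(B(n))\le k(n-k)$, by Lemma~\ref{lem:degenerate} and by Proposition~\ref{prop:admissible} for the admissible graph $B(n)$.
\end{proof}

\subsection{Algebraic shifting}
Fix a linear order $\prec$ on the pairs from $[n]$ in which pairs with smaller sum come first. Restrict $C_2(X)$ to the columns indexed by $G$, scan its rows in the order $\prec$, and keep each row that is not spanned by the earlier ones. The indices of the kept rows form Kalai's \emph{exterior shifting} $G^{\prec}$; see \cite{Kalai} and \cite[Section 2]{KN}.

\begin{corollary}\label{cor:shift}
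If $G$ is an admissible graph on $[n]$, then $B(n)\subseteq G^{\prec}$. If $G$ is self-complementary, then
\[B(n)\subseteq G^{\prec}\subseteq B(n+1).\]
\end{corollary}
\begin{proof}
No edge of $B(n+1)$ uses the vertex $n+1$, and both $B(n)$ and $B(n+1)$ are initial segments of $\prec$. So the first claim restates that $G$ dominates $B(n)$.

If $\tau$ is an isomorphism from $G$ to $\overline G$, the left side of \eqref{eq:tau} always equals $3$. Thus $G$ and $\overline G$ are admissible. By Theorem~\ref{thm:main} on $n+1$ vertices, $B(n+1)$ dominates $G$. The minors involved use only the first $n$ rows and columns of the matrix of indeterminates. Transposing, we see that the submatrix of $C_2(X)$ with rows $B(n+1)$ and columns $G$ has rank $e(G)$. Hence no row after $B(n+1)$ is kept.
\end{proof}

\subsection{Two examples}
The first example has the minimum number of edges, and is covered by Theorem~\ref{thm:main} but not by Theorem~\ref{thm:KN}.

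\begin{example}\label{ex:noinv}
Let $n=4m$ with $m\ge5$, and split $[n]$ into sets $V_1,\ldots,V_4$ of size $m$. Let $G_0$ consist of a clique on $V_2\cup V_3$, all pairs between $V_1$ and $V_2$, and all pairs between $V_3$ and $V_4$. A permutation $\sigma$ that maps $V_1\to V_3\to V_4\to V_2\to V_1$ is an isomorphism from $G_0$ to its complement. Obtain $G$ from $G_0$ by deleting a perfect matching $M$ of $V_2\cup V_3$. The pairs $ij$ for which neither $ij$ nor $\sigma(ij)$ is an edge of $G$ form the matching $M\cup\sigma^{-1}(M)$. So $G$ is admissible, and $e(G)=n(n-2)/4=e(B(n))$.

Suppose that an involution $\tau$ satisfies \eqref{eq:tau} for $G$. As $V_1\cup V_4$ is independent, $\tau$ maps at most two of its vertices into it. Also, $\tau$ maps at most one vertex of $V_1$ into $V_3$, since two such vertices $a,a'$ would make $S=\{a,a',\tau(a)\}$ violate \eqref{eq:tau}. Likewise, it maps at most one vertex of $V_4$ into $V_2$. Since $m\ge5$, there are distinct $a,a'\in V_1$ mapped into $V_2$, and there is $d\in V_4$ mapped into $V_3$. Then $S=\{a,a',\tau(d)\}$ spans no edge and $\tau(S)$ spans at most one, a contradiction.
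\end{example}

If two arbitrary graphs satisfy $e(G_1[S])+e(G_2[S])\ge2$ for all triples $S$, then $e(G_1)+e(G_2)\ge\binom n2-\lfloor n/2\rfloor=2e(B(n))$; to see this, count dimensions in Lemma~\ref{lem:matching}. For domination, it matters that the two graphs are isomorphic.

\begin{example}\label{ex:two}
Let $n\ge7$, let $G_1$ be a clique on $[n-2]$ with two isolated vertices, and let $G_2=\overline{G_1}$. Every triple spans three edges in total. The matrices $x\wedge y$ with $x\in\operatorname{span}(e_{n-1},e_n)$ and $y\in\C^n$ show that $d_1(G_1)\ge n$. By \eqref{eq:dimP}, $d_1(G_2)=2n-7\ge n$. So by Theorem~\ref{thm:criterion} neither graph dominates $B(n)$.
\end{example}

\section{Other Tur\'an problems}\label{s:other}
Theorem~\ref{thm:main} does not extend from two copies of $G$ to three. Let $n\ge6$ be divisible by $3$, let $\tau$ have order $3$ and no fixed points, and let $G$ contain one pair from each $\tau$-orbit of pairs. Then $\sum_{j=0}^2e(G[\tau^j(S)])=3$ for every triple $S$, but $e(G)=n(n-1)/6<e(B(n))$.

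Next we allow larger independent sets. For $r\ge2$ let
\[B_r(n)=\{ab:\ 1\le a<b\le n,\ (r-1)a+b\le n\}.\]
This graph has $\sum_{a\ge1}\max(n-ra,0)$ edges. So does the disjoint union of $r$ cliques of nearly equal sizes on $[n]$, which is extremal in Tur\'an's theorem \cite{Turan}. The induction behind Theorem~\ref{thm:KN}(ii) extends to all $r$, and Lemma~\ref{lem:dictionary} makes it short.

\begin{proposition}\label{prop:r}
If a graph $G$ on $[n]$ has no independent set of size $r+1$, then $G$ dominates $B_r(n)$.
\end{proposition}
\begin{proof}
We need a basis $f_1,\ldots,f_n$ of $\C^n$ such that no nonzero combination of the $f_a\wedge f_b$, $ab\in B_r(n)$, vanishes on the edges of $G$. For $n\le r$ the graph $B_r(n)$ has no edges. For $n>r$, extend a maximal independent set to a set $Z$ of size $r$. Every vertex outside $Z$ has a neighbor in $Z$. Let $f_1$ be the indicator vector of $Z$, let $f_2,\ldots,f_{n-r+1}$ be the basis of $\C^{[n]\setminus Z}$ given by induction for $G-Z$, and complete these to a basis of $\C^n$.

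The edges of $B_r(n)$ are the pairs $1b$ with $2\le b\le n-r+1$, and the pairs $\{a+1,b+1\}$ with $ab\in B_r(n-r)$. Accordingly, a combination as above is $f_1\wedge v+A'$, where $v$ and $A'$ are supported outside $Z$. Its $(i,j)$ entry, for $i\in Z$ and $j\notin Z$, is $v_j$. If it vanishes on the edges of $G$, then $v=0$, and then $A'=0$ by induction.
\end{proof}

For $r\ge3$ the hypothesis of Proposition~\ref{prop:r} cannot be relaxed to \eqref{eq:tau} for $(r+1)$-sets, even with an involution. Take $r-1$ disjoint copies of $B(2m+1)$, each viewed on the vertex set $[2m]$, and let $\tau$ reverse each copy. A pair inside a copy is an edge or is mapped to one, and every $(r+1)$-set contains at least two such pairs. Yet this graph has $n^2/(4r-4)$ edges, where $n=2m(r-1)$, while $e(B_r(n))=n^2/(2r)-O(n)$.

We make no claim about the hypergraph conjectures of \cite{KN}; our argument relies on $\GL_n$ having finitely many orbits on $\bigwedge^2\C^n$, which fails for $\bigwedge^3\C^n$ when $n$ is large. It also uses characteristic zero, though only in Section~\ref{s:self}.

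\begin{problem}
Do Theorems~\ref{thm:main}, \ref{thm:criterion} and~\ref{thm:self} hold over algebraically closed fields of positive characteristic?
\end{problem}

\end{document}
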